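\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\za}{\mathsf a}
\newcommand{\zb}{\mathsf b}
\newcommand{\ze}{\mathsf e}
\newcommand{\zs}{\mathsf s}
\newcommand{\bA}{\mathbf A}
\newcommand{\bp}{\mathbf p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\ep}{\hfill\rule{7pt}{9pt}\medskip}
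\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The Complete Low--Lying Spectrum Associated with\\
a Non--Symmetric Hydrogen Bond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hagedorn--Joye model of a linear molecule with a non--symmetric
hydrogen bond whose strength is of order $\eps$. The electrons are included,
and the interactions may be Coulomb potentials.

For each total angular momentum, we determine every eigenvalue within $c\,\eps$
of the bottom of the spectrum, with its multiplicity, up to an error
$O(\eps^\infty)$. The order of this window is optimal. Each level with fixed
quantum numbers has a full expansion in powers of $\eps^{1/2}$, and for most
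$\eps$ we also obtain the eigenfunctions.

We compute the leading term of the $l$--type doubling for every vibrational
angular momentum $\ell\ge1$. Its order is $\eps^{3\ell+3}$, and not
$\eps^{3\ell+2}$ as had been predicted.
\end{abstract}

\section{Introduction}

This paper concerns the vibrational and rotational levels of a linear molecule
$A\,H\,B$ whose hydrogen is bound tightly to $A$ and weakly to $B$. The ion
$F\,H\,Cl^-$ is the standard example. Hagedorn and Joye \cite{HJ2} modeled such
a molecule by giving the heavy nuclei masses of order $\eps^{-4}$ and the
hydrogen a mass of order $\eps^{-3}$. They took the part of the electron energy
surface that describes the weak bond to be of order $\eps$. The $A$--$H$
stretch, the bends, and the $AH$--$B$ stretch then have energies of orders
$\eps^{3/2}$, $\eps^2$, and $\eps^{5/2}$. Symmetric bonds are treated in
\cite{HJ1}, and leading order models with several mass scales in \cite{HJ3}.

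For the nuclei alone, Theorem 2.1 of \cite{HJ2} provides quasimodes of
arbitrary order for each fixed set of quantum numbers. With the electrons,
Theorem 4.1 of \cite{HJ2} reaches an error $O(\eps^3)$, under a smoothness
assumption that excludes Coulomb potentials. We know of no later improvement.
These results do not say whether all levels have been found, or whether the
quasimodes are close to eigenfunctions. Both questions are delicate, because a
level with one quantum of a fast vibration lies among highly excited states of
the slower ones.

We answer these questions for the full molecule. For a fixed total angular
momentum $j$, we prove the following:
\begin{enumerate}
\item All eigenvalues within $c\,\eps$ of the bottom of the spectrum are given,
with multiplicity and up to $O(\eps^\infty)$, by a rule of Bohr--Sommerfeld
type with matrices of size at most $j+1$. The number of these eigenvalues is of
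order $\eps^{-3}$. No non--resonance condition is needed.
\item Each level with fixed quantum numbers has an expansion to all orders in
$\eps^{1/2}$. We give it explicitly through order $\eps^3$, where the electrons
first contribute.
\item Generically, the two levels with vibrational angular momentum $\pm\ell$
differ by an explicit non--zero constant times $\eps^{3\ell+3}$. This corrects
the order $\eps^{3\ell+2}$ stated without proof in \cite{HJ2}.
\item Outside a very small set of values of $\eps$, the quasimodes for a given
level are within $O(\eps^\infty)$ of eigenfunctions.
\end{enumerate}

\noindent{\bf Remarks}
\begin{enumerate}
\item In the usual Born--Oppenheimer scaling, expansions to all orders for
Coulomb systems are due to Hagedorn \cite{Hag} and to Klein, Martinez, Seiler,
and Wang \cite{KMSW}; see also \cite{MS,Jecko}. Like \cite{KMSW}, we handle the
singularities with Hunziker's distortion \cite{Hun}. We eliminate the electrons
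with a wave operator in the manner of Bloch \cite{Bloch}.
\item Sj\"ostrand \cite{Sj} and Charles and V\~u Ng\d{o}c \cite{CV} used
Birkhoff normal forms to describe excited states in a non--degenerate well with
one Planck constant. Here there are three Planck constants. The idea of taking
successive normal forms at separated scales appears in the work of Helffer,
Kordyukov, Raymond, and V\~u Ng\d{o}c \cite{HKRV} on magnetic wells. To reach a
window of width $c\,\eps$, we normalize on a fixed neighborhood in phase space
by Moser's path method, as in the isochore Morse lemma \cite{CdV}.
\item Formal perturbation formulas for $l$--type doubling are classical in
spectroscopy \cite{Herz,Niel,Wat}, and our constant has the form they suggest.
What is new is its order in this scaling and the proof that it describes the
spectrum.
\end{enumerate}

In Section \ref{S2} we define the model and state the theorems. Section
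\ref{S3} constructs a normal form for the nuclear motion, and Section \ref{S4}
reduces the full problem to that setting. The theorems are proved in Section
\ref{S5}.

\section{The Model and Its Energy Levels}\label{S2}

We use Jacobi vectors $Q=(\vec X,\vec Y)\in\R^6$. The vector $\vec X$ points
from $A$ to $H$, and $\vec Y$ points from the center of mass of $AH$ to $B$.
Let $Y=|\vec Y|$, let $X$ be the component of $\vec X$ along $\vec Y$, and let
$R$ be the length of its perpendicular part. The Hamiltonian on
$L^2(\R^6;\cH_{\rm el})$ is
\[
H=T+h(\eps,Q),\qquad
T=-\frac{\eps^3}{2\mu_1(\eps)}\Delta_{\vec X}
-\frac{\eps^4}{2\mu_2(\eps)}\Delta_{\vec Y},\qquad 0<\eps\le\eps_0,
\]
where $\mu_1(\eps)^{-1}=m_H^{-1}+\eps\,m_A^{-1}$ and
$\mu_2(\eps)^{-1}=m_B^{-1}+(m_A+\eps\,m_H)^{-1}$. We write $\mu_i=\mu_i(0)$.
The electron Hamiltonians $h(\eps,Q)$ are self--adjoint, measurable in $Q$, and
uniformly bounded below. We take $H$ to be the form sum, which we assume is
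densely defined.

The equilibrium configurations form the sphere
$\Sigma=\{X=X_0,\ R=0,\ Y=Y_0\}$, with $X_0,Y_0>0$. Let $V_1(X)$ and
$V_2(X,R,Y)$ be smooth functions of $Q$ near $\Sigma$, with Taylor series
\[
V_1\sim a_0+\sum_{\alpha\ge2}a_\alpha(X-X_0)^\alpha,\qquad
V_2\sim\sum b_{\alpha\beta\gamma}\,(X-X_0)^\alpha R^\beta(Y-Y_0)^\gamma .
\]
The last sum has $\alpha+\beta+\gamma\ge2$, $\beta+\gamma\ge1$, and $\beta$
even. We assume $a_2$, $b_{020}$, and $b_{002}$ are positive, and we set
\[
\omega_1=\sqrt{2a_2/\mu_1},\qquad\omega_2=\sqrt{2b_{020}/\mu_1},\qquad
\omega_3=\sqrt{2b_{002}/\mu_2}.
\]

\head{(H1)} There is a unitary representation $\Gamma$ of $O(3)$ on
$\cH_{\rm el}$ such that
$h(\eps,\cR Q)=\Gamma(\cR)h(\eps,Q)\Gamma(\cR)^{-1}$. There is a complex
conjugation that commutes with $\Gamma$ and with $h(\eps,Q)$.

\head{(H2)} For $Q$ in an invariant neighborhood $\cU$ of $\Sigma$, the
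operator $h(Q)=h(\eps_0,Q)$ has a simple isolated ground state with projection
$P(Q)$, and
\[
h(\eps,Q)=h(Q)\,(1-P(Q))+(V_1+\eps V_2)\,P(Q).
\]
Moreover, one of the following holds on $\cU$:
\begin{itemize}
\item[(a)] $(h(Q)+\ii)^{-1}$ is $C^\infty$ in operator norm.
\item[(b)] $h(Q)$ is the Coulomb Hamiltonian
\begin{align*}
&-\frac12\sum_l\Delta_{\mathbf r_l}
-\frac1{2m_*}\Big(\sum_l\nabla_{\mathbf r_l}\Big)^2
+\sum_{l<l'}\frac1{|\mathbf r_l-\mathbf r_{l'}|}\\
&\qquad-\sum_{l,a}\frac{Z_a}{|\mathbf r_l-\mathbf R_a|}
+\sum_{a<a'}\frac{Z_aZ_{a'}}{|\mathbf R_a-\mathbf R_{a'}|},
\qquad 0<m_*\le\infty .
\end{align*}
The nuclear positions $\mathbf R_a(Q)$ are distinct, and they are fixed linear
combinations of $\vec X$ and $\vec Y$. The space $\cH_{\rm el}$ is
$L^2(\R^{3N_e})$, or its subspace of functions antisymmetric in the electrons
of each spin.
\end{itemize}

\head{(H3)} For each neighborhood $\cU'$ of $\Sigma$ there is a $c'>0$ such
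that $h(\eps,Q)\ge a_0+c'\eps$ for all $Q\notin\cU'$ and all small $\eps$.

\medskip
The dependence on $\eps$ in (H2) is that of \cite{HJ2}, and the choice
$\cH_{\rm el}=\C$ gives the purely nuclear problem. Suppose the ground state
energy of a Coulomb system is bounded away from its minimum $a_0$ outside each
neighborhood of $\Sigma$. Then (H3) holds if we take $\cU$ small and leave $h$
unchanged outside $\cU$. In that case $H$ is the exact molecular Hamiltonian
when $\eps=\eps_0$.

Fix an integer $j\ge0$, and let $D^j$ be the representation of $SO(3)$ on
$\C^{2j+1}$. Let $H_j$ be the restriction of $H\otimes1$ to the functions with
$\Psi(\cR Q)=\Gamma(\cR)\otimes D^j(\cR)\,\Psi(Q)$ for $\cR\in SO(3)$. This is
$H$ at total angular momentum $j$, with the $(2j+1)$--fold degeneracy removed.

Throughout, $\la=\eps^{1/2}$. For a triple $\nu=(n,v,p)$ of non--negative
integers, we set
\begin{align*}
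I_\nu&=\big(\la(n+\tfrac12),\ \la^2(v+1),\ \la^3(p+\tfrac12)\big),\\
\cK_v&=\{k\in\mathbb Z:\ |k|\le\min(j,v),\ k\equiv v\bmod 2\},
\end{align*}
and we write $|I|=I_1+I_2+I_3$. The numbers $n$, $v$, and $p$ count quanta of
the three vibrations, and $k$ is the vibrational angular momentum. Given
functions $F$, $F_k$, and $F_{k,m}$, let $K_\nu$ be the Hermitian matrix
indexed by $\cK_v$ with entries
\begin{equation}\label{Knu}
\begin{aligned}
(K_\nu)_{k,k}&=F(I_\nu,\la)+\la^4F_k(I_\nu,\la),\\
(K_\nu)_{k+2m,k}&=\la^{3+7m}F_{k,m}(I_\nu,\la)
\prod_{l=0}^{m-1}\sqrt{(v-k-2l)(v+k+2l+2)},\qquad m\ge1 .
\end{aligned}
\end{equation}

\begin{theorem}\label{T1}
Assume (H1) and (H2). There are constants $r,c>0$ and functions
$F,F_k,F_{k,m}\in C^\infty(\R^3\times[0,1])$ for which
$K=\bigoplus_{|I_\nu|\le r}K_\nu$ has the following properties as $\eps\to0$.
\begin{enumerate}
\item[(i)] There is an isometry $W$ into the domain of $H_j$ with
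\[
\|H_jW-W(a_0+\eps K)\|=O(\eps^\infty).
\]
\item[(ii)] If (H3) holds, the spectrum of $H_j$ below $a_0+2c\,\eps$ is
discrete. List its eigenvalues $E_1\le E_2\le\cdots$ and the eigenvalues
$E_1'\le E_2'\le\cdots$ of $a_0+\eps K$ with multiplicity. If one of $E_l$ and
$E_l'$ is at most $a_0+c\,\eps$, then both exist and
\[
E_l=E_l'+O(\eps^\infty),\qquad\text{uniformly in }l .
\]
\item[(iii)] For small $I\in[0,\infty)^3$, we have
$F(I,0)=\omega_1I_1+\Lambda(I_2,I_3)$. Here $e(I_2,w)$ and $\Lambda(I_2,I_3)$
are determined by the following areas, taken near the origin of $\R^2$:
\begin{align*}
\big|\{(x,\xi):\ \xi^2/2\mu_1+V_2(X_0,|x|,Y_0+w)\le e(I_2,w)\}\big|&=2\pi I_2,\\
\big|\{(w,\xi):\ \xi^2/2\mu_2+e(I_2,w)\le\Lambda(I_2,I_3)\}\big|&=2\pi I_3 .
\end{align*}
\end{enumerate}
\end{theorem}

The remaining theorems concern a fixed $\nu$. We let $\chi(Q)$ be a normalized
real ground state of $h(Q)$, continuous in $Q$, and we put
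\[
g=-\frac{b_{040}}{4\mu_1b_{020}},\qquad
q=\frac1{2\mu_2^2\,Y_0^4\,\omega_2},\qquad
\tau(Q)=\frac1{2\mu_1}\|\nabla_{\vec X}\chi(Q)\|^2 .
\]

\begin{theorem}\label{T2}
Assume (H1) and (H2), and fix $\nu$. The eigenvalues of $a_0+\eps K_\nu$ can be
labeled $E_{\nu,k}$, $k\in\cK_v$, so that each has an asymptotic expansion to
all orders in $\eps^{1/2}$ that begins
\begin{equation}\label{exp}
\begin{aligned}
E_{\nu,k}={}&a_0+\eps^{3/2}\omega_1(n+\tfrac12)+\eps^2\omega_2(v+1)\\
&+\eps^{5/2}\Big[\omega_3(p+\tfrac12)
+\frac{\mu_1\omega_1}{2m_A}(n+\tfrac12)\Big]
+\eps^3\big[{\cal E}+g\,k^2\big]+O(\eps^{7/2}).
\end{aligned}
\end{equation}
Here
\begin{align*}
{\cal E}={}&-\frac{a_3^2\,(30n^2+30n+11)}{32\,\mu_1a_2^2}
+\frac{3a_4\,(2n^2+2n+1)}{8\,\mu_1a_2}
-\frac{b_{021}^2\,(v+1)^2}{8\,\mu_1b_{020}b_{002}}\\
&-g\,\big(3(v+1)^2+1\big)
+\frac{\mu_1\omega_2}2\Big(\frac1{m_A}+\frac{X_0^2}{\mu_2Y_0^2}\Big)(v+1)
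+\tau|_\Sigma .
\end{align*}
Up to $O(\eps^{1/4})$, $W$ maps the $k$th basis vector of the block $K_\nu$ to
$\chi$ times the harmonic oscillator state $\phi_{\nu,k}$ of Section
\ref{S32}, cut off near $\Sigma$.
\end{theorem}

\begin{theorem}\label{T3}
Assume also that $b_{040}\ne0$. For each $\ell\ge1$ in $\cK_v$,
\[
|E_{\nu,\ell}-E_{\nu,-\ell}|=
\frac{2\,(q/2)^\ell}{(4|g|)^{\ell-1}\,((\ell-1)!)^2}\
\frac{\big(\frac{v+\ell}2\big)!}{\big(\frac{v-\ell}2\big)!}\
\frac{(j+\ell)!}{(j-\ell)!}\ \eps^{3\ell+3}\,\big(1+O(\eps^{1/2})\big).
\]
In particular, all eigenvalues of $K_\nu$ are simple for small $\eps$.
\end{theorem}

\begin{theorem}\label{T4}
Assume (H1)--(H3), and fix $\nu$ and $M$. There is a set $\mathcal X$ with
$|\mathcal X\cap(0,\eps)|=O(\eps^M)$ such that the following holds as
$\eps\to0$ outside $\mathcal X$. The projection onto the image under $W$ of the
block $K_\nu$ is within $O(\eps^\infty)$ of a spectral projection of $H_j$. If
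$b_{040}\ne0$, then $W$ maps each normalized eigenvector of $K_\nu$ to within
$O(\eps^\infty)$ of an eigenvector of $H_j$ whose eigenvalue is simple.
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item The order of the window in Theorem \ref{T1} cannot be improved. If
$\cH_{\rm el}=\C$ and $V_2$ is bounded, trial functions with $Y\to\infty$ show
that the essential spectrum starts below $a_0+C\eps$. We do not estimate $c$,
and we claim no uniformity in $j$.
\item Apart from the electronic term $\tau|_\Sigma$, formula (\ref{exp})
differs from \cite{HJ2} in two places. The terms with $1/m_A$ come from the
$\eps$--dependence of $\mu_1(\eps)$ and are missing there. The term with
$X_0^2$ corrects the last term of the $\eps^3$ coefficient given there.
\item For $\ell=v=1$ the splitting is $\eps^6q\,j(j+1)$ to leading order. One
might expect order $\eps^5$ from the square of the largest Coriolis term. That
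term is linear in the bending momentum, however, and Step 2(a) below removes it
by a gauge transformation.
\end{enumerate}

\section{The Normal Form for the Nuclei}\label{S3}

Let $\bp=(-\ii\la^3\nabla_{\vec X},\,-\ii\la^4\nabla_{\vec Y})$. We assign the
\emph{order} $l+|\alpha|$ to $\la^lc(Q)\,\bp^\alpha$. Let $\fD_m$ be the space
of formal sums of such terms with $c\in C^\infty(\cU)$ and order at least $m$.
Then $\fD_m\fD_{m'}\subset\fD_{m+m'}$ and $T\in\fD_2$. In this section we study
any formally symmetric, $O(3)$--invariant operator
\begin{equation}\label{Heff}
\Heff=T+V_1+\eps V_2+\la^6\tau+\la^6D,\qquad D\in\fD_2 .
\end{equation}
Section \ref{S4} shows that the electrons lead to such an operator.

We often use Whitney's theorem \cite{Whit}: a smooth even function of $x$,
depending smoothly on parameters, is a smooth function of $x^2$ and the
parameters.

\subsection{The Body Frame}\label{S31}

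Let $S_1,S_2,S_3$ be the Hermitian generators of $D^j$, and let
$S_\pm=S_1\pm\ii S_2$. We label the standard basis of $\C^{2j+1}$ by
$|k|\le j$, with $S_3=-k$ on the $k$th vector. Let $\vec M$ and $\vec M'$ be
the angular momenta of $\vec X$ and $\vec Y$. A function with
$f(\cR Q)=D^j(\cR)f(Q)$ satisfies $(\vec M+\vec M'+\vec S)f=0$. It is
determined by its values on the slice
\[
\vec X=(\rho,\,X_0+\la u),\qquad\vec Y=(0,\,0,\,Y_0+w),\qquad\rho\in\R^2 .
\]
We multiply these values by $\sqrt{4\pi\la}\;Y$. This embeds such functions
isometrically in
\[
\cH_*=\{f\in L^2(\R^4;\C^{2j+1}):\ (M_3+S_3)f=0\},
\]
and $-\Delta_{\vec Y}$ becomes $-\partial_w^2+Y^{-2}(\vec M+\vec S)^2$. On
$\cH_*$,
\[
(\vec M+\vec S)^2=j(j+1)+2(M_1S_1+M_2S_2)+M_1^2+M_2^2-M_3^2 .
\]
An element $\cR$ of $O(2)\subset O(3)$ acts on $\rho$ in the usual way and on
$\C^{2j+1}$ by $D^j((\det\cR)\cR)$. The rotations act trivially on $\cH_*$,
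and the reflections act there as the parity $Q\mapsto-Q$.

We use the phase space variables $z_1=(u,\xi_u)$, $z_2=(\rho,\xi_\rho)$, and
$z_3=(w,\xi_w)$. Let $\Op$ be Weyl quantization with Planck constant $\la^i$ in
$z_i$. A \emph{formal symbol} is a series $\za=\sum_{l\ge0}\la^l\za_l(z)$ whose
coefficients are smooth matrix functions on a common neighborhood of $z=0$.

Let $\cF_d$ be the span of the products of at most $d$ of the matrices $S_a$.
Let $\cB$ be the space of $O(2)$--invariant formal symbols with
$\za_l(z)\in\cF_{\lfloor l/4\rfloor}$ for all $l$. Thus each factor $S_a$ comes
with a factor $\la^4$. Put
\[
L=\rho_1\xi_{\rho_2}-\rho_2\xi_{\rho_1},\qquad
\bA=\frac{\la^4}{\mu_2Y^2}\,(S_2,\,-S_1).
\]
Then $\eps^{-1}(\Heff-a_0)$ acts on $\cH_*$ with the Hermitian formal symbol
\begin{equation}\label{sigma}
\begin{aligned}
\sigma={}&\frac{\xi_u^2+\xi_\rho^2}{2\mu_1(\eps)}+\frac{\xi_w^2}{2\mu_2(\eps)}
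+\frac{V_1-a_0}{\la^2}+V_2+\la^4\tau\\
&+\la^2\,\frac{|X\xi_\rho-\xi_u\rho|^2-L^2}{2\mu_2(\eps)Y^2}
+\frac{\mu_2}{\mu_2(\eps)}\,\bA\cdot(X\xi_\rho-\xi_u\rho)+\sigma',
\end{aligned}
\end{equation}
where $\sigma'\in\la^4\cB$ and $\sigma'=O(\la^6)$.

Only the contribution of $D$ needs comment. We express $\nabla_{\vec Y}$
through $\partial_Y$ and $\vec M'$, and we use
\[
M'_{a_1}\cdots M'_{a_s}f=(-1)^s(M+S)_{a_s}\cdots(M+S)_{a_1}f .
\]
On the slice, $\bp^\alpha$ is then a sum of products of $|\alpha|$ factors,
with smooth coefficients. Each factor is $\la\Op(\xi)$, $\la^4M_a$, $\la^4S_a$,
or $\la^4$. Averaging over $O(2)$ and taking the Hermitian part does not change
the action on $\cH_*$. So an invariant symmetric operator in $\fD_m$ has a
symbol in $\cB$ that is $O(\la^m)$.

\subsection{Symbols and Unitary Transformations}\label{S32}

Define the harmonic actions by
\[
\omega_1I_1=\frac{\xi_u^2}{2\mu_1}+a_2u^2,\qquad
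\omega_2I_2=\frac{\xi_\rho^2}{2\mu_1}+b_{020}\rho^2,\qquad
\omega_3I_3=\frac{\xi_w^2}{2\mu_2}+b_{002}w^2 .
\]
Their flows are $2\pi$--periodic. We write $\langle\,\cdot\,\rangle_i$ for the
mean along the flow of $I_i$. Let $\zeta_\pm$ be the complex linear functions
of $z_2$ for which $\Op(\zeta_\pm)/\la$ are the circular annihilation
operators, so that
\[
I_2=|\zeta_+|^2+|\zeta_-|^2,\qquad L=|\zeta_+|^2-|\zeta_-|^2,\qquad
\rho_\pm:=\rho_1\pm\ii\rho_2=\frac{\bar\zeta_\pm+\zeta_\mp}{\sqrt{\mu_1\omega_2}} .
\]
Let $\phi_{\nu,k}$ be the Hermite function with occupation numbers $n$,
$(v\pm k)/2$, and $p$, times the $k$th basis vector of $\C^{2j+1}$. For
$k\in\cK_v$, these form an orthonormal basis of $\cH_*$ in which
$\Op(I)=I_\nu$. Let $\Pi_r$ be the projection in $\cH_*$ onto those with
$|I_\nu|\le r$.

We apply the Weyl calculus \cite[Chapter 4]{Zw} in each group of variables.
Symbols that are bounded with all their derivatives give uniformly bounded
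operators, and their products have the asymptotic expansion
\begin{equation}\label{moyal}
\za\#\zb\sim\sum_{m_1,m_2,m_3}
\frac{\la^{m_1+2m_2+3m_3}}{(2\ii)^{m_1+m_2+m_3}\,m_1!\,m_2!\,m_3!}\
P_1^{m_1}P_2^{m_2}P_3^{m_3}(\za,\zb).
\end{equation}
Here $P_i$ is the bidifferential operator of the Poisson bracket
$\{\cdot,\cdot\}_i$ in $z_i$, with the convention $\{\xi_u,u\}_1=1$. The terms
with $m_1+m_2+m_3$ even cancel in the commutator of two scalar symbols. We also
need the following fact.

\head{(C)} \emph{If $\za$ is scalar and depends on $z_i$ only through $I_i$,
and $\zb$ is invariant under the flow of $I_i$, then the terms of (\ref{moyal})
with $m_i$ odd vanish.}

\medskip\noindent
Indeed, each term depends only on a finite jet, so we may assume $\za$ is a
polynomial in $I_i$. It is then a $\#$--polynomial in $I_i$. Since $I_i$ is
quadratic, it commutes with $\zb$ for every value of the Planck constant in
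$z_i$. Hence so does $\za$.

For invariant symbols that are bounded with all their derivatives, we have on
$\cH_*$
\begin{equation}\label{loc}
\begin{aligned}
\Op(\za)\,\Pi_r&=O(\la^\infty)&&\text{if $\za$ vanishes near $\{|I|\le r\}$},\\
(1-\Pi_r)\Op(\za)&=O(\la^\infty)&&\text{if $\za$ is supported in a fixed
compact subset of $\{|I|<r\}$}.
\end{aligned}
\end{equation}
To see this, suppose first that $\za$ is a scalar function of $|I|$. Then
$\Op(\za)$ is diagonal in the basis $\phi_{\nu,k}$. For the relevant $\nu$,
repeated division gives $\za=\zb\#(|I|-|I_\nu|)+O(\la^\infty)$ uniformly, so
$\Op(\za)\phi_{\nu,k}=O(\la^\infty)$. In general, we compose $\za$ with a
function of $|I|$ that equals $1$ near its support.

For a formal symbol $\za$, let $\hat\za$ be the quantization of a Borel sum of
$\psi(|I|)\,\za$, where $\psi$ is a cutoff equal to $1$ near $0$. We write
$\za\simeq\za'$ if there are a constant $C$ and a unitary $U$ on $\cH_*$ such
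that, for every small $r>0$,
\begin{equation}\label{equiv}
(1-\Pi_{Cr})\,U^{\pm1}\,\Pi_r=O(\la^\infty),\qquad
(\hat\za\,U-U\hat\za')\,\Pi_r=O(\la^\infty).
\end{equation}
This relation is transitive. By (\ref{loc}), it does not depend on the cutoffs.

We use one class of symbols for each vibration. Let $\cL_1=\cB$. Let $\cL_2$
consist of the elements of $\cB$ invariant under the flow of $I_1$. Let $\cL_3$
consist of the formal symbols $\za$ such that
\begin{itemize}
\item $\za$ is invariant under $O(2)$ and the flows of $I_1$ and $I_2$,
\item $\za_0,\dots,\za_3$ are smooth scalar functions of $(I_1,I_2,z_3)$, and
\item the $(k',k)$ entry of $\za$ is $O(\la^{3+5m})$ when $|k'-k|=2m\ge2$.
\end{itemize}
The entries with $k'-k$ odd vanish in $\cL_3$. This is because the flow of
$I_2$ at time $\pi$ acts on $z_2$ as the rotation by $\pi$ does. On $\cL_i$ we
set
\[
\ad_\zs\za=\ii\,\la^{-i}\,(\zs\#\za-\za\#\zs).
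\]

\begin{lemma}\label{L1}
If $\zs,\za\in\cL_i$, then $\ad_\zs\za\in\cL_i$. For monomials
$\zs=\la^l\zs_l$ and $\za=\la^m\za_m$,
\[
\ad_\zs\za=\begin{cases}
\la^{l+m}\{\zs_l,\za_m\}_i+O(\la^{l+m+1})&\text{if }\min(l,m)\le3,\\
O(\la^{l+m-3})&\text{otherwise.}\end{cases}
\]
The algebra $\cB/\la\cB$ is commutative. For $i=1,2$, we have
$\ad_\zs\za\equiv\{\zs,\za\}_i$ modulo $\la\cB$.
\end{lemma}

\pf For scalar symbols $s,a$ and constant matrices $N,N'$,
\[
[sN,\,aN']_\#=[s,a]_\#\,NN'+(a\#s)\,[N,N'].
\]
Since $[\cF_d,\cF_{d'}]\subset\cF_{d+d'-1}$, the last term contributes an
element of $\la^4\cB$ when $i=1,2$. The first term starts with
$-\ii\la^i\{s,a\}_iNN'$, by (\ref{moyal}) when $i=1$ and by (C) when $i=2$.
This proves all the claims for $i=1,2$.

Let $i=3$. If $\min(l,m)\le3$, one factor is a scalar function of
$(I_1,I_2,z_3)$. By (C), the bracket then has the stated form, and it acts on
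each entry of the other factor separately. If both factors are such functions,
so is the bracket, by invariance under the unitary groups of $z_1$ and $z_2$.
If $l,m\ge4$, the bracket is $O(\la^{l+m-3})=O(\la^5)$. Its entry at distance
$2d$ from the diagonal is a sum of terms of size
$\la^{-3}\la^{3+5d'}\la^{3+5d''}$ with $d'+d''\ge d$, as required.\ep

\begin{lemma}\label{L2}
Let $\zs^t\in\cL_i$ be Hermitian and smooth in $t\in[0,1]$, with
$d\zs^t_0=0$ at $z=0$. For Hermitian $\za\in\cL_i$, the problem
$\partial_t\za^t=\ad_{\zs^t}\za^t$, $\za^0=\za$, has a unique solution near
$z=0$. It is Hermitian, it lies in $\cL_i$, and $\za\simeq\za^1$.
\end{lemma}

\pf Multiply $\zs^t$ and $\za$ by cutoffs $\psi(|I|)$. By Lemma \ref{L1}, each
$\za^t_m$ obeys a transport equation along the Hamiltonian field of $\zs_0^t$
in $z_i$. Its source term is determined by the $\za^t_{m'}$ with $m'<m$. The
flow acts on each entry separately and respects the symmetries that define
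$\cL_i$. So the solution exists in $\cL_i$, and its support moves with the
flow. The flow is Lipschitz and fixes $0$, so it changes $|z|$ by at most a
constant factor. In particular, the cutoffs have no effect near $0$.

Let $V^t$ solve $\partial_tV^t=\ii\la^{-i}\hat\zs^tV^t$ with $V^0=1$. It is
unitary and commutes with $O(2)$. A Borel sum of $\za^t$ satisfies the equation
up to $O(\la^\infty)$. So Duhamel's formula gives
$V^1\hat\za\,(V^1)^*=\hat\za^1+O(\la^\infty)$. Put $U=(V^1)^*$. The same
argument applies to $\psi(|I|)$, in both time directions, when $\psi=1$ near
$[0,r]$ and $\psi=0$ near $[2r,\infty)$. Together with (\ref{loc}), this gives
the first estimate in (\ref{equiv}).\ep

If $\zs=O(\la)$ does not depend on $t$, then $\za^1$ is the formal series
$e^{\ad_\zs}\za$.

\begin{lemma}\label{L3}
Let $\za\in\cL_i$ be Hermitian. Suppose $\za_0$ depends on $z_i$ only through
$I_i$, or through $I_2$ and $L^2$ if $i=2$. Suppose
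$\partial\za_0/\partial I_i\ne0$ at $z=0$. Then there is a Hermitian
$\zs=\sum_{l\ge1}\la^l\zs_l\in\cL_i$ with $\langle\zs\rangle_i=0$ such that
$e^{\ad_\zs}\za$ is invariant under the flow of $I_i$.
\end{lemma}

\pf Suppose $\zs_1,\dots,\zs_{l-1}$ have been chosen, and let $\zb$ be the
coefficient of $\la^l$ in the transformed symbol. By Lemma \ref{L1}, adding
$\la^l\zs_l$ changes that symbol by
$-\la^l\{\za_0,\zs_l\}_i+O(\la^{l+1})$. So we must solve
\begin{equation}\label{homol}
\{\za_0,\zs_l\}_i=\zb-\langle\zb\rangle_i .
\end{equation}
Expand in Fourier series along the flow of $I_i$. By rotation invariance,
$\{\za_0,\cdot\}_i$ multiplies the $m$th Fourier component of the $(k',k)$
entry by
\[
\ii\,\big(m\,\partial_{I_i}\za_0\pm(k'-k)\,\partial_L\za_0\big).
\]
The second term is present only if $i=2$. It vanishes at $z=0$, and
$|k'-k|\le2j$. So for $m\ne0$ the multiplier has modulus at least a constant
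times $|m|$, on a ball that does not depend on $l$. Thus (\ref{homol}) has a
unique smooth solution of mean zero there.

By uniqueness, the solution has the symmetries of $\zb$. It takes values in
$\cF_d$ if $\zb$ does, because $\cF_d$ is stable under conjugation by
$e^{\ii\theta S_3}$. Its entries vanish whenever those of $\zb$ vanish
identically. Hence $\la^l\zs_l\in\cL_i$.\ep

The next lemma allows us to put the leading symbols in the form that Lemma
\ref{L3} requires.

\begin{lemma}\label{L4}
Let $\Phi(x,t,\eta)$ and $b(x,t,\eta)$ be smooth for $t\in[0,1]$ and
$(x,\eta)$ near $0$. Suppose $\Phi(\cdot,t,0)$ has a non--degenerate minimum
$0$ at $x=0$, and let $x_*(t,\eta)$ be the nearby minimum of
$\Phi(\cdot,t,\eta)$. There are smooth functions $s(x,y,t,\eta)$ and
$\bar b(E,t,\eta)$ such that, for $(x,y,\eta)$ near $0$,
\[
y\,\partial_xs-\partial_x\Phi\ \partial_ys=\bar b(y^2/2+\Phi,\,t,\,\eta)-b .
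\]
Both $|s|$ and this value of $|\bar b|$ are at most
$C\sup\{|b(x',t,\eta)|:\ |x'|\le C(|x|+|y|+|x_*|)\}$.
\end{lemma}

\pf Write $\Phi=\Phi|_{x=x_*}+\tilde x^2/2$, where $\tilde x$ is smooth and
$\mu=\partial_x\tilde x>0$. The vector field on the left is $\mu\,J$, where
$J=y\partial_{\tilde x}-\tilde x\partial_y$ generates the rotations of the
$(\tilde x,y)$ plane. Let $\bar b$ be the circular mean of $b/\mu$ divided by
that of $1/\mu$. By Whitney's theorem, it is a smooth function of
$\tilde x^2+y^2$ and the parameters. Since $(\bar b-b)/\mu$ has circular mean
zero, we can take
\[
s=\frac1{2\pi}\int_0^{2\pi}\theta\ e^{\theta J}\,\frac{\bar b-b}\mu\ d\theta .
\]
The bounds follow from these formulas.\ep

\subsection{The Three Averaging Steps}\label{S33}

\begin{prop}\label{P1}
There is a Hermitian $\kappa\in\cL_3$, invariant under the flows of $I_1$,
$I_2$, and $I_3$, such that $\sigma\simeq\kappa$ and
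$\kappa_0=\omega_1I_1+\Lambda(I_2,I_3)$. For small $r$,
$\hat\kappa\,\Pi_r=K\,\Pi_r+O(\la^\infty)$ in the basis $\phi_{\nu,k}$, where
$K$ has the form (\ref{Knu}) and $F(I,0)=\kappa_0$.
\end{prop}

\pf By (\ref{sigma}), we have
$\sigma\equiv\sigma_0+\bA\cdot(X_0\xi_\rho-\xi_u\rho)$ modulo $\la\cB$, where
\[
\sigma_0=\omega_1I_1+\frac{\xi_\rho^2}{2\mu_1}+\frac{\xi_w^2}{2\mu_2}
+V_2(X_0,|\rho|,Y_0+w).
\]
In Step $i$ we work in $\cL_i$.

\head{Step 1. The $A$--$H$ stretch.}
{\bf(a)} Apply $e^{\ad_\zs}$ with $\zs=-\mu_1u\,\bA\cdot\rho$. Modulo $\la\cB$,
this substitutes $\xi_u+\mu_1\bA\cdot\rho$ for $\xi_u$. The result is
\begin{equation}\label{after1}
\sigma_0+X_0\,\bA\cdot\xi_\rho-\tfrac12\mu_1(\bA\cdot\rho)^2
\qquad\text{modulo }\la\cB .
\end{equation}

{\bf(b)} Apply Lemma \ref{L3}. The expression (\ref{after1}) is already
invariant under the flow of $I_1$. By induction on $l$, the generator therefore
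lies in $\la\cB$. The new symbol lies in $\cL_2$ and still satisfies
(\ref{after1}).

\head{Step 2. The bends.}
{\bf(a)} Apply $e^{\ad_\zs}$ with $\zs=\mu_1X_0\,\bA\cdot\rho$. Modulo
$\la\cB$, this substitutes $\xi_\rho-\mu_1X_0\bA$ for $\xi_\rho$. The result is
\begin{equation}\label{after2}
\sigma_0-\tfrac12\mu_1\big(X_0^2\,\bA^2+(\bA\cdot\rho)^2\big)
\qquad\text{modulo }\la\cB .
\end{equation}

{\bf(b)} Choose a smooth $\cV(x,w)$ with
$\cV(\rho^2,w)=V_2(X_0,|\rho|,Y_0+w)-V_2(X_0,0,Y_0+w)$. Set
\[
\cV^t=(1-t)\,\cV+t\,b_{020}\,x,\qquad
\ze^t=\xi_\rho^2/2\mu_1+\cV^t(\rho^2,w).
\]
Consider an orbit of $\ze^t$ in $z_2$ with energy $e$. The quantities
$x=\rho^2$ and $y=2\rho\cdot\xi_\rho/\mu_1$ satisfy $\dot x=y$ and
$\dot y=-\partial_x\Phi$, where
\[
\Phi=\frac4{\mu_1}\,x\,\big(\cV^t(x,w)-e\big),\qquad
\frac{y^2}2+\Phi=-\frac{2L^2}{\mu_1^2}.
\]
Apply Lemma \ref{L4} with $\eta=(w,e)$ and $b=\partial_t\cV^t$. Then substitute
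these functions of $z_2$ for $x$ and $y$, and $\ze^t$ for $e$. We obtain an
$O(2)$--invariant scalar $\zs^t(z_2,w)$ and a smooth $\bar b^t$ with
\[
\{\ze^t,\zs^t\}_2=\bar b^t(\ze^t,L^2,w)-\partial_t\ze^t .
\]
Since $x_*=O(|e|)$ and $b=O(x^2+|xw|)$, we have $\bar b^t(0,0,0)=0$ and
\begin{equation}\label{s2}
\zs^t=O\big(|z_2|^2(|z_2|^2+|w|)\big).
\end{equation}
Solve $\partial_tf^t+\bar b^t\partial_ef^t=0$, $f^0=e$, by characteristics near
$(e,L^2,w)=0$. Then $\za^t=f^t(\ze^t,L^2,w)$ satisfies
$\partial_t\za^t=\{\zs^t,\za^t\}_2$. Since $\ze^1=\omega_2I_2$, Lemma \ref{L2}
with this generator turns the leading symbol into
\[
\omega_1I_1+\xi_w^2/2\mu_2+V_2(X_0,0,Y_0+w)+f^1(\omega_2I_2,L^2,w).
\]
The flow of $\zs^t$ commutes with reflections. So it preserves the plane
$\rho_2=\xi_{\rho_2}=0$ and the area in that plane. There $L=0$, and thus the
last two terms add up to the function $e(I_2,w)$ of Theorem \ref{T1} when
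$L=0$. By (\ref{s2}),
\begin{equation}\label{eIw}
e(I_2,w)=\omega_2I_2+b_{002}w^2+O(|w|^3+|I_2w|+I_2^2).
\end{equation}

{\bf(c)} Apply Lemma \ref{L3}. The symbol is now invariant under the flows of
$I_1$ and $I_2$.

{\bf(d)} The coefficients of $\la^0,\dots,\la^3$ are scalar. They are invariant
under the flows of $I_1$ and $|\zeta_\pm|^2$, and under the exchange of
$\zeta_+$ and $\zeta_-$. By Whitney's theorem, each has the form
$\zb(I_1,I_2,z_3)+L^2\zb'$, where $\zb'$ has the same invariances. Replace
$L^2\zb'$ by
\[
\la^4S_3^2\,\zb'+\big(L^2\zb'-L\#L\#\zb'\big).
\]
This does not change the operator on $\cH_*$, where $\Op(L)=-\la^2S_3$. The new
expression is diagonal, and it is $O(\la^4)$ because $\{L,\zb'\}_2=0$. An
element of $\cB$ has entries $O(\la^{8m})$ at distance $2m$ from the diagonal,
and $8m\ge3+5m$ for $m\ge1$. So the new symbol lies in $\cL_3$. Its leading
term is $\omega_1I_1+\xi_w^2/2\mu_2+e(I_2,w)$.

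\head{Step 3. The $AH$--$B$ stretch.}
{\bf(a)} Repeat the argument of Step 2(b) with
\[
\cV^t=(1-t)\big(e(I_2,w)-\omega_2I_2\big)+t\,b_{002}w^2,\qquad
\ze^t=\xi_w^2/2\mu_2+\cV^t .
\]
In Lemma \ref{L4} we now take $x=w$, $y=\xi_w/\mu_2$, $\Phi=\cV^t/\mu_2$,
$\eta=I_2$, and $b=\partial_t\cV^t$. By (\ref{eIw}), the generator is a scalar
function of $(I_2,z_3)$ with
\begin{equation}\label{s3}
\zs^t=O\big(|z_3|^3+I_2|z_3|+I_2^2\big).
\end{equation}
Lemma \ref{L2} makes the leading symbol a smooth function of $I_1,I_2,I_3$. The
flow preserves area in $z_3$, so this function is
$\omega_1I_1+\Lambda(I_2,I_3)$. Its linear part is $\sum_i\omega_iI_i$.

{\bf(b)} Apply Lemma \ref{L3}. The result is $\kappa$.

\head{The matrix elements.}
The operator $\hat\kappa$ commutes with each $\Op(I_i)$, so it is block
diagonal in $\nu$. For $m\ge0$, the $(k+2m,k)$ entry of $\kappa$ transforms
like $(\bar\zeta_+\zeta_-)^m$ under the flows of the four actions $I_1$,
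$|\zeta_\pm|^2$, and $I_3$. A smooth function of $\zeta\in\C$ that transforms
like $\zeta^m$ is $\zeta^m$ times a smooth function of $|\zeta|^2$. (Restrict
it to the real axis, divide by the $m$th power, and use Whitney's theorem.)
Proceeding order by order in $\la$, we can therefore write the entry as
$(\bar\zeta_+\zeta_-)^m\#\zb$. Here $\zb$ is a series of smooth functions of
the four actions, and $\zb=O(\la^{3+5m})$ if $m\ge1$.

For one harmonic action $I$ with Planck constant $\hbar$, Mehler's formula
reads
\[
\Op(e^{\ii sI})=(1+\hbar^2s^2/4)^{-1/2}\,
\exp\Big(\frac{2\ii}\hbar\,\arctan\Big(\frac{\hbar s}2\Big)\,\Op(I)\Big).
\]
By Fourier inversion, the quantization of a compactly supported smooth function
of the actions and $\la$ is a function of the quantized actions and $\la$. The
new function is smooth up to $\la=0$, where it equals the old one. If the old
function involves $|\zeta_\pm|^2$ only through their sum, so does the new one.
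This applies to $\kappa_0,\dots,\kappa_3$ and gives $F$. Finally, on
$\phi_{\nu,k}$ we have $\Op(|\zeta_\pm|^2)=\frac12(\la^2(v+1)\pm\la^2k)$, and
\[
\Op(\bar\zeta_+\zeta_-)\ \text{has the matrix element}\
\tfrac12\la^2\sqrt{(v-k)(v+k+2)}\ \text{from $k$ to $k+2$}.
\]
This gives (\ref{Knu}).\ep

\subsection{The Low Order Terms}

From now on, $U$ and $C$ denote the unitary and the constant in (\ref{equiv})
for $\sigma\simeq\kappa$.

\begin{prop}\label{P2}
Fix $\nu$.
\begin{enumerate}
\item[(a)] $U\phi_{\nu,k}=\phi_{\nu,k}+O(\la^{1/2})$.
\item[(b)] Up to $O(\eps^{7/2})$, the matrix $a_0+\eps K_\nu$ is diagonal, with
the entries (\ref{exp}).
\item[(c)] $F_{k,1}(0,0)=\frac q4\sqrt{(j-k)(j+k+1)(j-k-1)(j+k+2)}$.
\end{enumerate}
\end{prop}

\pf Give $z_i$ the \emph{weight} $i$ and $\la$ the weight $2$. Let $\cW_d$ be
the space of symbols whose Taylor series at $(z,\la)=0$ contains only terms of
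weight at least $d$. The product (\ref{moyal}) respects weights. So in Step $i$
we have $\ad_\zs\cW_{d'}\subset\cW_{d+d'-2i}$ for $\zs\in\cW_d$. The scaling
$z_i\mapsto\la^{i/2}z_i$ makes all Planck constants equal to $1$ and turns
$\phi_{\nu,k}$ into a fixed Schwartz function. Taylor's theorem then gives
\begin{equation}\label{wt}
\hat\za\,\phi_{\nu,k}=O(\la^{d/2})\qquad\text{for }\za\in\cW_d .
\end{equation}
Grouping the terms of weights $6$, $7$, and $8$ in brackets, we have modulo
$\cW_9$
\begin{align*}
\sigma\equiv{}&\omega_1I_1+\omega_2I_2+\la a_3u^3
+\Big[\omega_3I_3+\la b_{101}uw+\frac{\la^2\xi_u^2}{2m_A}\Big]
+\Big[b_{021}\rho^2w+\la b_{120}u\rho^2\Big]\\
&+\Big[\la^2a_4u^4+b_{040}|\rho|^4
+\frac{\la^2}2\Big(\frac1{m_A}+\frac{X_0^2}{\mu_2Y_0^2}\Big)\xi_\rho^2
+\la^4\tau|_\Sigma\Big].
\end{align*}

We claim that the generators of Step $i$ lie in $\cW_{d_i}$, with $d_1=5$ and
$d_2=d_3=7$. Those of Steps 1(a) and 2(a) have weights $11$ and $10$. Those of
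Steps 2(b) and 3(a) satisfy (\ref{s2}) and (\ref{s3}). For the others, let
\[
\sigma_*=\omega_1I_1+\omega_2I_2\ \ \text{in Step 1},\qquad
\sigma_*=\sum_i\omega_iI_i+\frac{\la^2\mu_1\omega_1}{2m_A}\,I_1\ \
\text{in Steps 2 and 3}.
\]
Step $i$ starts with a symbol in $\sigma_*+\cW_{d_i}$. For Step 2, this follows
from the computation of Step 1 below, which uses the claim only for $i=1$. A
generator $\zs\in\cL_i\cap\cW_{d_i}$ commutes with $I_{i'}$ for $i'<i$. Hence
$\ad_\zs\sigma_*\in\cW_{d_i}$, and since $\ad_\zs$ raises weights, the symbol
stays in $\sigma_*+\cW_{d_i}$. Step 2(d) and the solution of (\ref{homol})
preserve weights. So the claim follows by induction on $l$ in Lemma \ref{L3}.

Since $d_i\ge2i+1$, (\ref{wt}) and Duhamel's formula prove (a).

For (b), note that on Taylor series the transformations in Step $i$ combine, by
the Campbell--Hausdorff formula, to $e^{\ad_\zs}$ with $\zs\in\cW_{d_i}$. The
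resulting symbol equals its own mean. The term $\ad_\zs(\omega_iI_i)$ has mean
zero. In Step 1 so does $\ad_\zs(\omega_2I_2)$, modulo $\cW_9$, because the
generator of Step 1(b) has mean zero. Counting weights, we find that modulo
$\cW_9$ each step replaces the symbol by its mean, except for one additional
term in each of Steps 1 and 3. This term is
\[
\tfrac12\langle\ad_{\zs'}\za'\rangle_i,\qquad\text{where}\quad
\ad_{\zs'}(\omega_iI_i)=-\za',
\]
and $\za'$ and $\zs'$ are the parts of weight $d_i$ of the symbol and the
generator. Modulo $\cW_9$, Step 2(d) only rewrites the mean of $|\rho|^4$,
without changing its action on $\cH_*$.

In Step 1, $\za'=\la a_3u^3$. The additional term is the usual second order
shift for a cubic perturbation, with the value
$-\la^4a_3^2(30n^2+30n+11)/(8\mu_1^3\omega_1^4)$. In Step 3, $\za'=\beta I_2w$
with $\beta=b_{021}/(\mu_1\omega_2)$. Then $\zs'=-\beta I_2\xi_w/(2b_{002})$,
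and the additional term is $-\beta^2I_2\#I_2/(4b_{002})$. The quantized means
are diagonal in the basis $\phi_{\nu,k}$, with the values
\begin{align*}
&\xi_u^2:\ \ \la\mu_1\omega_1(n+\tfrac12),&
&u^4:\ \ \frac{3\la^2(2n^2+2n+1)}{4\mu_1^2\omega_1^2},\\
&\xi_\rho^2:\ \ \la^2\mu_1\omega_2(v+1),&
&|\rho|^4:\ \ \frac{\la^4\,(3(v+1)^2+1-k^2)}{2\mu_1^2\omega_2^2}.
\end{align*}
Adding these contributions and using (\ref{wt}), we obtain the entries of
$K_\nu$ up to $O(\la^{9/2})$. Since $K_\nu$ is smooth in $\la$, the error is
$O(\la^5)$. This proves (b).

For (c), we follow the coefficient of $\la^8$ in the $(k+2,k)$ entry. Elements
of $\la\cB$ do not contribute to it. We have
$2\ii(\rho_1S_2-\rho_2S_1)=\rho_-S_+-\rho_+S_-$, and $\bA^2$ is diagonal. So by
(\ref{after2}), after Step 2(a) the coefficient equals
\begin{equation}\label{offd}
\frac{\mu_1}{8\mu_2^2Y^4}\ \rho_+^2\ (S_-^2)_{k+2,k}.
\end{equation}
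Steps 2(b) and 3(a) compose it with flows. By (\ref{s2}) and (\ref{s3}), these
flows are tangent to the identity at $0$, so they do not change its quadratic
Taylor term. In Step 2(c), the $\la^l\zs_l$ with $l<8$ lie in $\la\cB$. In Step
3(b), they are diagonal. In both cases they leave the coefficient unchanged, by
Lemma \ref{L1}, and $\la^8\zs_8$ then replaces it by its mean. Step 2(d)
changes only the diagonal.

The mean of $\rho_+^2$ is $2\bar\zeta_+\zeta_-/(\mu_1\omega_2)$. So
(\ref{offd}) finally becomes
$\frac q2\,\bar\zeta_+\zeta_-\,(S_-^2)_{k+2,k}+O(|z|^3)$. This proves (c).\ep

\section{Elimination of the Electrons}\label{S4}

We shrink $\cU$ to a thin tube around $\Sigma$, which is simply connected.
Since $V_1-a_0\ge c_0(X-X_0)^2$ and
$V_2\ge c_0(R^2+(Y-Y_0)^2)-C_0(X-X_0)^2$ near $\Sigma$, we may assume that on
$\cU$, for small $\eps$,
\begin{equation}\label{lower}
V_1+\eps V_2-a_0\ \ge\ c_1\big((X-X_0)^2+\eps R^2+\eps(Y-Y_0)^2\big),
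\qquad c_1>0 .
\end{equation}

\begin{lemma}\label{L5}
If $\cU$ is thin enough, then $h(Q)\ge a_0+\gamma$ on the range of $1-P(Q)$,
and $|V_1-a_0|<\gamma/2$, for some $\gamma>0$. We can choose $\chi$ real and
continuous, with $\chi(\cR Q)=\Gamma(\cR)\chi(Q)$ for $\cR\in SO(3)$, and up to
a constant sign for the rest of $O(3)$. There are $C^\infty(\cU)$--modules
$\cS_2\subset\cS_0$ of continuous $\cH_{\rm el}$--valued functions such that
\begin{itemize}
\item $\chi\in\cS_2$,
\item each $\varphi\in\cS_2$ is $C^2$, and $h\varphi$ and
$\partial^\alpha\varphi$ lie in $\cS_0$ for $|\alpha|\le2$,
\item $G=(h-V_1)^{-1}(1-P)$ maps $\cS_0$ into $\cS_2$, and
\item the pointwise inner product of two elements of $\cS_0$ is smooth.
\end{itemize}
\end{lemma}

\pf In case (a) of (H2), take $\cS_0=C^\infty(\cU;\cH_{\rm el})$ and
$\cS_2=(h+\ii)^{-1}\cS_0$.

In case (b) we use the distortion of \cite{Hun}. Given $Q_0$, choose
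$f_a\in C_0^\infty(\R^3)$ with $f_a(\mathbf R_{a'}(Q_0))=\delta_{aa'}$. For $Q$
in a fixed small neighborhood of $Q_0$,
\[
\Xi_Q(\mathbf r)=\mathbf r+\sum_af_a(\mathbf r)\,
\big(\mathbf R_a(Q)-\mathbf R_a(Q_0)\big)
\]
is a diffeomorphism close to the identity. It maps $\mathbf R_a(Q_0)$ to
$\mathbf R_a(Q)$. Let $\Upsilon_Q$ be the unitary change of variables by
$\Xi_Q$ in each electron coordinate. Every $Q$--derivative of
$|\Xi_Q(\mathbf r)-\Xi_Q(\mathbf r')|^{-1}$ is bounded by a constant times
$|\mathbf r-\mathbf r'|^{-1}$. By Hardy's inequality,
$\Upsilon_Qh(Q)\Upsilon_Q^{-1}$ is therefore a smooth family of operators from
the Sobolev space $H^2$ to $L^2$. Its resolvent is a smooth family from $L^2$
to $H^2$. Also, $\Upsilon_Q\,\partial_Q\,\Upsilon_Q^{-1}-\partial_Q$ is a first
order operator in the electron variables with smooth bounded coefficients.

Let $\cS_s$ consist of those $\varphi$ for which, in each of these
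neighborhoods, $\Upsilon_Q\varphi(Q)$ is smooth with values in $H^s$. Each
derivative in $Q$ costs at most one Sobolev order, and $G$ gains two.

In both cases, the gap follows from continuity of the (distorted) resolvent and
compactness of $\Sigma$. Riesz integrals give the smoothness of the (distorted)
operators $P$ and $G$. The real normalized ground states form a double cover of
$\cU$. It has a continuous section $\chi$, and then $\chi\in\cS_2$. The sign in
$\chi(\cR Q)=\pm\Gamma(\cR)\chi(Q)$ is continuous, so it is constant on each
component of $O(3)$.\ep

Let $\fD_m(\cS_s)$ be defined like $\fD_m$, but with coefficients in $\cS_s$.
Its elements map scalar functions to $\cH_{\rm el}$--valued ones.

\begin{prop}\label{P3}
There are a rotation covariant $\Omega\in\chi+\la^3\fD_1(\cS_2)$ and a
symmetric, $O(3)$--invariant $\Heff$ of the form (\ref{Heff}) such that, as
formal series,
\[
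H\,\Omega=\Omega\,\Heff,\qquad\Omega^*\Omega=1 .
\]
\end{prop}

\pf We first solve $H\tilde\Omega=\tilde\Omega\tilde H$, with
$\tilde\Omega=\chi+\Omega'$, $P\Omega'=0$, and $\tilde H=T+V_1+\eps V_2+H'$.
The components of this equation along $P$ and $1-P$ are
\begin{align*}
H'&=\langle\chi,\ [T,\chi]+T\Omega'\rangle,\\
\Omega'&=G\,\big\{-[T,\chi]-T\Omega'+\Omega'(T+\eps V_2+H')
+[\Omega',V_1]\big\}.
\end{align*}
For $\varphi\in\cS_2$, we have $[T,\varphi]\in\la^3\fD_1(\cS_0)$. Substitute
the first equation in the second. Every term that contains $\Omega'$ then
raises the order by at least two. For the last term, this is because commuting
with $V_1$ replaces a factor $\bp$ by $\la^3$ or $\la^4$. By Lemma \ref{L5},
iteration yields a unique solution $\Omega'\in\la^3\fD_1(\cS_2)$. Uniqueness
gives the covariance of $\Omega'$ and the invariance of $H'$.

Since $\chi$ is real and normalized, $\langle\chi,\nabla\chi\rangle=0$. Hence
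$\langle\chi,[T,\chi]\rangle\in\la^6\tau+\la^6\fD_2$. The coefficients
$\varphi$ of $\Omega'$ are orthogonal to $\chi$. So only the commutators
$[T,\varphi]$ contribute to $\langle\chi,T\Omega'\rangle$, which therefore lies
in $\la^6\fD_2$.

The scalar operator $Z=\tilde\Omega^*\tilde\Omega=1+\Omega'^*\Omega'$ lies in
$1+\la^6\fD_2$. The symmetry of $H$ gives $Z\tilde H=\tilde H^*Z$. Define
$Z^{\pm1/2}$ by the binomial series. Then $\Omega=\tilde\Omega Z^{-1/2}$ and
$\Heff=Z^{1/2}\tilde HZ^{-1/2}$ have the stated properties.\ep

\section{The Spectrum of the Molecule}\label{S5}

\subsection{The Quasimodes}

We prove parts (i) and (iii) of Theorem \ref{T1}. Apply Proposition \ref{P1} to
the $\Heff$ of Proposition \ref{P3}. This defines $K$ and gives (iii).

Let $\psi$ be a cutoff with small support, equal to $1$ near $0$. Let
$\theta(u,\rho,w)$ be an invariant cutoff that equals $1$ near the projection
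of the support of $\psi(|I|)$. We take the support of $\theta$ so small that it
corresponds to a compact subset of $\cU$. Fix $r$ so small that $\psi=1$ near
$[0,Cr]$, and set $\Theta=\theta\,\Op(\psi(|I|))$. By (\ref{loc}) and
(\ref{equiv}), $\Theta U\Pi_r=U\Pi_r+O(\la^\infty)$.

We identify functions in the range of $\Theta$ with equivariant functions on
$\cU$, as in Section \ref{S31}. The invariant operator $(\bp^2)^m$ has a symbol
that is $O(\la^{2m})$. Hence $\|\bp^\alpha\Theta\|=O(\la^{|\alpha|})$. It
follows that any term of order $m$ with continuous coefficients, composed with
$\Theta$, is $O(\la^m)$.

Truncate $\Omega$ and $D$ at order $N$, and take the symmetric part of the
latter. Call the results $\Omega_N$ and $\Heff^N$, and put
\[
W_N=\Omega_N\,\Theta\,U\,\Pi_r .
\]
By Lemma \ref{L5}, the range of $W_N$ lies in the domains of both $T$ and
$h(\eps,\cdot)$. The operators $H\Omega_N-\Omega_N\Heff^N$ and
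$\Omega_N^*\Omega_N-1$ are finite sums of terms of order greater than $N$. Also,
the symbol of $(\Heff^N-a_0)\Theta-\eps\,\Theta\hat\sigma$ is $O(\la^N)$ near
$\{|I|\le Cr\}$, and it has compact support modulo $O(\la^\infty)$ in the
Schwartz class. Using (\ref{loc}), (\ref{equiv}), and Proposition \ref{P1}, we
obtain
\begin{align*}
W_N^*W_N&=\Pi_r+O(\la^N),\\
(H_j-a_0)W_N&=\eps\,\Omega_N\Theta\,\hat\sigma\,U\Pi_r+O(\la^N)
=\eps\,W_NK+O(\la^N).
\end{align*}
On the range of $\Pi_r$, define $W=W_N(W_N^*W_N)^{-1/2}$. We let $N$ tend to
infinity sufficiently slowly as $\eps\to0$. This proves (i). Since
$\Omega-\chi\in\la^3\fD_1(\cS_2)$, we also have
\begin{equation}\label{Wlead}
W=\chi\,\theta\,U\,\Pi_r+O(\la).
\end{equation}

\subsection{Completeness}

We prove part (ii) of Theorem \ref{T1}. Let $H^\perp$ be the compression of
$H_j$ to the orthogonal complement of the range of $W$. By (i),
\begin{equation}\label{split}
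H_j=W(a_0+\eps K)W^*\oplus H^\perp+O(\eps^\infty)
\end{equation}
in operator norm. By the min--max principle, it suffices to show that
$H^\perp\ge a_0+3c\,\eps$ for some $c>0$.

Let $\Psi$ be a unit vector with
$\langle\Psi,(H_j-a_0)\Psi\rangle\le3c\,\eps$. Let $\theta_1(Q)$ be an
invariant cutoff supported in $\cU$ and equal to $1$ near $\Sigma$. Put
$f=\theta_1\langle\chi,\Psi\rangle$, with the inner product taken in
$\cH_{\rm el}$. In what follows, $C'$ denotes constants independent of $c$ and
$\eps$.

Both $T$ and $h(\eps,\cdot)-a_0$ are non--negative, so each has expectation at
most $3c\,\eps$. By (H3) and the gap in Lemma \ref{L5},
\[
\|\Psi-\chi f\|^2\le C'c .
\]
By (\ref{lower}), $\langle f,(u^2+\rho^2+w^2)f\rangle\le C'c$. Since
$\nabla(\theta_1\chi)$ is bounded,
\[
\la^4\|\nabla_{\vec X}f\|^2+\la^6\|\nabla_{\vec Y}f\|^2
\le C'\eps^{-1}\langle\Psi,T\Psi\rangle+C'\la^4 .
\]
Together, these give $\langle f,\Op(|I|)f\rangle\le C'(c+\eps)$. So
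$f'=\Pi_{r/C}f$ satisfies $\|f-f'\|^2\le C'(c+\eps)$.

By (\ref{equiv}), the vector $f''=\Pi_rU^*f'$ satisfies
$Uf''=f'+O(\la^\infty)$. By (\ref{loc}), $\theta f'=f'+O(\la^\infty)$. Then
(\ref{Wlead}) yields
\[
\|\Psi-Wf''\|\le C'\sqrt{c+\eps}\,.
\]
For small $c$ and $\eps$, the right hand side is less than $1$. Thus $\Psi$
cannot be orthogonal to the range of $W$. This completes the proof of Theorem
\ref{T1}.\ep

\subsection{Levels with Fixed Quantum Numbers}

\noindent{\bf Proof of Theorem \ref{T2}}\quad
For fixed $\nu$, the matrix $K_\nu$ is smooth in $\la$ up to $\la=0$. Replacing
it by its Taylor polynomial of degree $N$ changes its ordered eigenvalues by
$O(\la^{N+1})$. By Rellich's theorem \cite[Section II.6]{Kato}, the eigenvalues
of a Hermitian polynomial family can be chosen analytic in $\la$. For small
$\la>0$, these branches have a fixed order. Since $N$ is arbitrary, each
ordered eigenvalue of $K_\nu$ has an expansion in powers of $\la$. The other
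statements follow from Proposition \ref{P2} and (\ref{Wlead}).\ep

\noindent{\bf Proof of Theorem \ref{T3}}\quad
The reflection $\rho_2\mapsto-\rho_2$ commutes with $\hat\kappa$ and maps
$\phi_{\nu,k}$ to $(-1)^{j+v}\phi_{\nu,-k}$. After an $O(\la^\infty)$ change,
we may therefore assume that $(K_\nu)_{k',k}=(K_\nu)_{-k',-k}$. The
off--diagonal entries are $O(\la^{10})$. So $K_\nu$ has two eigenvalues $E_\pm$
within $O(\la^{10})$ of $(K_\nu)_{\ell,\ell}$, one with an even and one with an
odd eigenvector. For $E$ in that range and $|k|\ne\ell$, Proposition
\ref{P2}(b) gives
\[
E-(K_\nu)_{k,k}=g\,\la^4(\ell^2-k^2)\,(1+O(\la)).
\]
Eliminate the components with $|k|\ne\ell$ from the eigenvalue equation. By
symmetry, the resulting $2\times2$ matrix has equal diagonal entries
$\alpha(E)$ and equal off--diagonal entries $\beta(E)$. Thus
$E_\pm=\alpha(E_\pm)\pm\beta(E_\pm)$. Since $\alpha'(E)=O(\la^{12})$,
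\[
E_+-E_-=\big(\beta(E_+)+\beta(E_-)\big)\,\big(1+O(\la^{12})\big).
\]

The Neumann series for $\beta$ is a geometrically convergent sum over paths
from $-\ell$ to $\ell$ that avoid $\pm\ell$ in between. A path with steps of
lengths $2m_1,\dots,2m_s$ involves $s$ off--diagonal entries and $s-1$
denominators. By (\ref{Knu}), it contributes $O(\la^{4+\sum(7m_i-1)})$. We have
$\sum m_i\ge\ell$, and $7m_i-1\ge6m_i$ with equality only if $m_i=1$. So every
path contributes $O(\la^{6\ell+5})$, except $-\ell,-\ell+2,\dots,\ell$.

By Proposition \ref{P2}(c), the entries along that path have the product
\[
\Big(\frac{q\la^{10}}4\Big)^{\ell}\ 2^\ell\
\frac{\big(\frac{v+\ell}2\big)!}{\big(\frac{v-\ell}2\big)!}\
\frac{(j+\ell)!}{(j-\ell)!}\ (1+O(\la)).
\]
Its denominators have the product
\[
\prod_{i=1}^{\ell-1}4g\la^4\,i(\ell-i)\ (1+O(\la))
=(4g\la^4)^{\ell-1}\,((\ell-1)!)^2\,(1+O(\la)).
\]
We multiply the quotient by $2\eps$ and note that
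$\eps\,\la^{6\ell+4}=\eps^{3\ell+3}$.\ep

\subsection{The Eigenfunctions}

\noindent{\bf Proof of Theorem \ref{T4}}\quad
We show that the eigenvalues of other blocks cross those of $K_\nu$
transversally as $\la$ varies. By (\ref{Knu}),
$K_{\nu'}-F(I_{\nu'},\la)=O(\la^4)$ uniformly for $|I_{\nu'}|\le r$. The same
bound holds after applying $\la\,d/d\la$. Also,
$F(I,0)=\sum_i\omega_iI_i+O(|I|^2)$, and $r$ is small. So, on an interval
$\la_0\le\la\le2\la_0$, only the $\nu'$ with $|I_{\nu'}|\le C'\la_0$ can have
an eigenvalue within $\la_0^4$ of those of $K_\nu$. There are $O(\la_0^{-3})$
such $\nu'$.

Take such a $\nu'\ne\nu$. Let $\delta(\la)$ be an ordered eigenvalue of
$K_{\nu'}$ minus an ordered eigenvalue of $K_\nu$. It is a Lipschitz function.
Let $\Delta_i=\la^i(\nu_i'-\nu_i)$ and $|\Delta|=\sum_i|\Delta_i|\ge\la^3$.
Then
\[
\delta=\sum_i\omega_i\Delta_i+O(\la|\Delta|),\qquad
\la\,\delta'=\sum_ii\,\omega_i\Delta_i+O(\la|\Delta|)\quad
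\text{almost everywhere.}
\]
Let $i_0$ be the first index with $\Delta_{i_0}\ne0$. Since $\nu$ is fixed, we
have $\Delta_i\ge-C'\la^i\ge-C'\la|\Delta|$ for $i>i_0$.

Suppose $|\delta|\le\la_0^4$. Then $\Delta_{i_0}$ must be negative, and
$\sum_{i>i_0}\omega_i|\Delta_i|=\omega_{i_0}|\Delta_{i_0}|+O(\la|\Delta|)$.
Hence, for some $c_2>0$,
\[
\la\,\delta'=i_0\,\delta+\sum_{i>i_0}(i-i_0)\,\omega_i\Delta_i+O(\la|\Delta|)
\ \ge\ c_2|\Delta|\ \ge\ c_2\la^3 .
\]
For $M'\ge4$, the set where $|\delta|\le\la_0^{M'}$ is therefore an interval of
length $O(\la_0^{M'-2})$. The union over $\nu'$ and over pairs of eigenvalues
has measure $O(\la_0^{M'-5})$. Take $M'=2M+5$, take the union over dyadic
$\la_0$, and let $\mathcal X$ be the corresponding set of $\eps=\la^2$.

For small $\eps\notin\mathcal X$, a fixed power of $\eps$ separates the
spectrum of $a_0+\eps K_\nu$ from those of the other blocks and of $H^\perp$.
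If $b_{040}\ne0$, Theorems \ref{T2} and \ref{T3} show that a fixed power of
$\eps$ also separates its eigenvalues from one another. The $O(\eps^\infty)$
perturbation in (\ref{split}) changes the corresponding Riesz projections by
$O(\eps^\infty)$.\ep

\end{document}
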